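\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lm}{Lemma}[section]
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\rate}{{\mathfrak r}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cE}{{\cal E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\halmos}{\hfill$\Box$\medskip}

\title{\bf On the Kesten--Goldie estimate in non-stationary ruin theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive sharp estimates for the ruin probability of an insurer with risky investments when the years are independent but not identically distributed. The law of the ruin time is approximated in total variation, with an error bound which is uniform over all cash flows. This leads to a non-stationary version of the Kesten--Goldie theorem, and to necessary and sufficient conditions for the existence of a ruin exponent and for an exact power law. For run-off companies, we obtain a two-term estimate which is uniform in the size of the portfolio.
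\end{abstract}

\section{Introduction}

Consider an insurer with initial capital $u>0$. Let $B_n$ be the net loss and $A_n>0$ the discount factor of year $n$. The company is ruined when the discounted total loss
\begin{equation}\label{Y}
Y_n=\sum_{k=1}^n A_1\cdots A_{k-1}B_k
\end{equation}
exceeds $u$. Denote the probability of this event by $\psi(u)$.

Suppose that the pairs $(A_n,B_n)$ are i.i.d.\ and that $\Exp(A_1^\kappa)=1$ for some $\kappa>0$. Under mild further conditions, the results of Kesten (1973) and Goldie (1991) give
\begin{equation}\label{KG}
\psi(u)=(C+o(1))u^{-\kappa},\quad u\to\infty.
\end{equation}
Most sharp estimates for ruin caused by investment risk descend from \eqref{KG}. See Nyrhinen (2001), the survey of Paulsen (2008), and Promyslov (2026a) for the Sparre Andersen model. Collamore (2009) treats time-homogeneous Markov environments. The proofs use a random fixed point equation and renewal theory, so that the model has to repeat itself in time.

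In practice, business volumes, premium rates and investment policies all change, and less is known in this situation. Rough estimates for general discount processes were obtained in Nyrhinen (1999). Pergamenshchikov and Zeitouny (2006) allow the premium rate to vary, and Spielmann and Vostrikova (2020) give bounds for semimartingale returns. Shklyaev (2019) finds sharp large deviations of a linear recursion with i.i.d.\ multipliers and non-stationary additive terms. Promyslov (2026b) solves a non-homogeneous Sparre Andersen model in which heavy-tailed claims dominate. He lists as open the non-homogeneous case in which investment risk dominates, with regard to both the exponent and the exact asymptotics.

Our starting point is Nyrhinen (2016), where two non-stationary models are reduced to \eqref{KG}. One describes a growing company. The other describes a company in run-off, which turns out to be ruined by its last claim. In simulations with a volume of one hundred claims, however, the run-off estimate is too small by a factor of up to 269. The paper suggests letting the volume grow together with $u$.

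We remove here the assumption of identical distributions. The main result, Theorem \ref{general}, approximates the probability of ruin in each year by means of the $\log^2 n$ years which precede it. The constant in the error bound does not depend on the capital, the time horizon or the laws of the losses. The consequences are as follows.
\begin{itemize}
\item For a going concern, $\psi(u)$ is determined with the relative error $O((\log\log u)^4/\log u)$. This is true even if $\log\psi(u)/\log u$ has no limit (Theorem \ref{sharp}).
\item The limit exists and equals $-\kappa$ if and only if $n^{-1}\log\Exp((A_1\cdots A_n)^\kappa)\to0$. We also characterize the models in which \eqref{KG} holds (Theorem \ref{power}).
\item The sharp estimate extends to years which are only conditionally independent, given a scenario with arbitrary dependence (Theorem \ref{scenario}).
\item For a run-off company of volume $\lambda$, the ruin probability is a sum of two explicit terms, uniformly in $\lambda$ (Theorem \ref{runoff}). The new term accounts for the factor 269.
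\end{itemize}

Several ingredients come from the i.i.d.\ theory. Buraczewski, Collamore, Damek and Zienkiewicz (2016) localize the ruin time to windows of length about $\log\log u$ with the help of Petrov (1965). Buraczewski, Damek and Zienkiewicz (2016, 2018) express $C$ through the growth of moments, and estimate the probability of ruin in a single year. The additional step here is to compare any two years, each at its own Esscher parameter. No typical ruin time or common exponent is then needed.

Our regularity assumptions are stronger than those of Goldie (1991). In particular, we use moments of an order above $\kappa$ and a uniform strong non-lattice condition.

Section \ref{model} introduces the model and Section \ref{results} contains the theorems. Sections \ref{examples} and \ref{numerical} are devoted to examples, and Section \ref{proofs} to the proofs.

\section{The model}\label{model}

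\subparagraph*{Yearly variables}
For $n=1,2,\ldots$, let
\begin{eqnarray*}
A_n&=&\mbox{the discount factor of year }n,\\
B_n&=&\mbox{the net loss of year $n$, discounted to the beginning of the year},\\
M_n&=&\mbox{the largest accumulated discounted loss observed during year }n.
\end{eqnarray*}
We require that $A_n>0$ and $M_n\ge B_n$. If solvency is checked once a year then $M_n=B_n$. The third variable, used in Nyrhinen (2001), lets us cover continuous time and merge several years into one period. Inflation and changes in the business volume can be included in $A_n$.

\subparagraph*{The time of ruin}
Put $\Pi_0=1$, $\Pi_n=A_1\cdots A_n$ and $Y_0=0$. With $Y_n$ from \eqref{Y}, let
$$T=\inf\{n\ge1;\ Y_{n-1}+\Pi_{n-1}M_n>u\}\quad\mbox{and}\quad\psi(u)=\Prob(T<\infty).$$
For $0\le m<n$, the largest discounted loss generated by the years $m+1,\ldots,n$ is
$$R_{m,n}=\max_{m<j\le n}\,(Y_{j-1}-Y_m+\Pi_{j-1}M_j)^+.$$
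Put $R_{n,n}=0$. Then $\{T\le n\}=\{R_{0,n}>u\}$, and $R_{m,n}/\Pi_m$ depends only on the years $m+1,\ldots,n$.

\subparagraph*{Technical specifications and assumptions}
The vectors $(A_n,B_n,M_n)$ are independent, except in Theorem \ref{scenario}. Their laws may change with $n$, and the dependence within a year is arbitrary. Write $\zeta_n=\max(|B_n|,|M_n|)$. We fix $a>0$ and $K\ge2$, and suppose throughout that $\Exp(\zeta_n^a)<\infty$ for every $n$. The basic hypothesis concerns the discount factors only.
\begin{itemize}
\item[$(H1)$] For every $n$, $\ \Exp(A_n^a+|\log A_n|)\le K$, and $|\Exp(e^{it\log A_n})|\le1-1/K$ whenever $|t|\ge1$.
\end{itemize}
It holds, for example, if the variables $\log A_n$ are normal with bounded means and with variances in a compact subset of $(0,\infty)$. For $\alpha\in[0,a]$, write
$$\Gamma_n(\alpha)=\log\Exp(A_n^\alpha)\quad\mbox{and}\quad
\Lambda_n(\alpha)=\Gamma_1(\alpha)+\cdots+\Gamma_n(\alpha)=\log\Exp(\Pi_n^\alpha).$$

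\section{Main results}\label{results}

\subsection{Background results}

The following form of \eqref{KG} is contained in Theorems 4.1 and 6.2 of Goldie (1991). We use it only to identify constants.

\begin{Th}\label{goldie}
Let $(A,B),(A_1,B_1),\ldots$ be i.i.d.\ and let $M_n=B_n$. Suppose that $\log A$ is non-arithmetic, that $\Exp(A^a+|B|^a)<\infty$, and that $\Exp(A^\kappa)=1$ for some $\kappa\in(0,a)$. Put $R=\sup_nY_n^+$. Then
$$\lim_{u\to\infty}u^\kappa\psi(u)=\frac{\Exp\left(((B+AR)^+)^\kappa-(AR)^\kappa\right)}{\kappa\,\Exp(A^\kappa\log A)}.$$
\end{Th}

\subsection{A general estimate}

Fix $b>0$ and $\eps>0$ with $b+4\eps<a$, and let $J=[b+\eps,a-\eps]$. Define
$$h_n=h_n(u)=\min_{\alpha\in J}u^{-\alpha}\Exp(\Pi_n^\alpha),$$
and let $\alpha_n=\alpha_n(u)$ be the minimizer. Call year $n$ {\it regular} if $\alpha_n\in[b+2\eps,a-2\eps]$. In that case $\Lambda_n'(\alpha_n)=\log u$. Let $\cR=\cR(u)$ be the set of regular years.

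Each year is given a short window,
$$L_n=\lceil\log^2(n+1)\rceil,\quad m_n=n-L_n,\quad W_n=\{m_n+1,\ldots,n\}.$$
The numerator in Theorem \ref{goldie} will be replaced by the increments
$$d_{m,n}(\alpha)=\Exp\left(R_{m,n}^\alpha-R_{m,n-1}^\alpha\right),\quad 0\le m<n.$$
Our approximation for $\Prob(T=n)$ is
\begin{equation}\label{psin}
\psi_n=\psi_n(u)=\frac{d_{m_n,n}(\alpha_n)\,u^{-\alpha_n}}{\alpha_n\sqrt{2\pi\Lambda_n''(\alpha_n)}}.
\end{equation}
Here $d_{m_n,n}(\alpha)$ is the product of $e^{\Lambda_{m_n}(\alpha)}$ and an expectation which involves only the years in $W_n$. Errors will be measured by
$$p_n=\frac{w_nh_n}{\sqrt n},\quad\mbox{where}\quad w_n=\Exp(\zeta_n^b+\zeta_n^a).$$

\begin{Th}\label{general}
Assume $(H1)$. There are constants $c,C>0$, depending only on $a,K,b$ and $\eps$, such that for every $u>0$,
\begin{equation}\label{main}
\sum_{n=1}^\infty|\Prob(T=n)-\psi_n|\le C\sum_{n\in\cR}\frac{L_n^2}{n}\,p_n+C\sum_{n\notin\cR}n\,p_n
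\end{equation}
and
\begin{equation}\label{psibound}
0\le\psi_n\le C\sum_{k\in W_n}e^{-c(n-k)}p_k,\quad n=1,2,\ldots.
\end{equation}
\end{Th}

The model may depend on $u$, since the constants are uniform. A finite horizon $N$ is covered by taking $B_n=M_n=0$ for $n>N$. The last sum in \eqref{main} collects the years in which the relevant exponent is close to zero or at the limit of the available moments. It is negligible in all the results below.

\subsection{The case of a going concern}

Two further hypotheses will be used.
\begin{itemize}
\item[$(H2)$] There are $0<\beta_0<\beta_1<\beta_2<a$ such that
$$\limsup_{n\to\infty}\frac{\Lambda_n(\beta_0)}n<0\le\liminf_{n\to\infty}\frac{\Lambda_n(\beta_1)}n,\qquad
\limsup_{n\to\infty}\frac{\Lambda_n(\beta_2)-(\beta_2-\beta_1)\Lambda_n'(\beta_2)}n<0.$$
\item[$(H3)$] $\Exp(\zeta_n^a)\le K$ for every $n$, and $\inf_{m\ge0}\Prob(\sup_{n>m}R_{m,n}>y\Pi_m)>0$ for every $y>0$.
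\end{itemize}

Hypothesis $(H2)$ keeps the positive zero of $\Lambda_n$ away from the origin and sufficiently far below $a$. The zero need not converge. In the lognormal example of Section \ref{model}, $(H2)$ holds for large $a$ as soon as $\limsup n^{-1}\Exp(\log\Pi_n)<0$. Under $(H1)$, it is also implied by the condition
\begin{equation}\label{cesaro}
\lim_{n\to\infty}n^{-1}\Lambda_n(\kappa)=0,
\end{equation}
where $\kappa\in(0,a)$. To see this, take $\beta_0=\kappa/2$ and $\beta_1=\kappa$, and use the uniform convexity of $\Gamma_n$ given by Lemma \ref{cumulant}.

The second part of $(H3)$ says that no fixed capital makes the company nearly safe, whatever the year in which it starts. In the i.i.d.\ case, this just means that $\psi(y)>0$ for all $y$. It holds if $\inf_n\Prob(B_n>y)>0$ for all $y$.

In this subsection, $b$ and $\eps$ are fixed and sufficiently small, and $u\to\infty$. The symbol $\asymp$ means that the ratio stays between positive constants. Write
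$$G(u)=\sum_{n=1}^\infty\Prob(\Pi_n>u).$$

\begin{Th}\label{sharp}
Assume $(H1)$--$(H3)$. Then $\psi(u)\asymp G(u)$ and
\begin{equation}\label{tv}
\sum_{n=1}^\infty|\Prob(T=n)-\psi_n(u)|=O\left(\frac{(\log\log u)^4}{\log u}\right)\psi(u).
\end{equation}
In particular, $\psi(u)=(1+o(1))\sum_n\psi_n(u)$.
\end{Th}

The next theorem determines when the ruin probability obeys a power law. For given $\kappa\in(0,a)$, put
$$\mu_n=\Lambda_n'(\kappa),\quad v_n=\Lambda_n''(\kappa),\quad d_n=\Exp(R_{0,n}^\kappa)-\Exp(R_{0,n-1}^\kappa).$$
Let $\phi_v$ be the centred normal density with variance $v$.

\begin{Th}\label{power}
Assume $(H1)$--$(H3)$, and let $\kappa\in(0,a)$ and $C_*\in(0,\infty)$.
\begin{itemize}
\item[{\rm(i)}] $\log\psi(u)/\log u\to-\kappa$ if and only if \eqref{cesaro} holds.
\item[{\rm(ii)}] If \eqref{cesaro} holds and $\Exp(\Pi_n^\kappa)$ is bounded by a polynomial in $n$ then
\begin{equation}\label{gauss}
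u^\kappa\psi(u)=\frac{1+o(1)}\kappa\sum_{n=1}^\infty d_n\phi_{v_n}(\log u-\mu_n)+o(1).
\end{equation}
\item[{\rm(iii)}] $u^\kappa\psi(u)\to C_*$ if and only if \eqref{cesaro} holds and, for every $t>0$,
\begin{equation}\label{window}
\lim_{x\to\infty}\frac1{t\sqrt x}\sum_{n:\ x<\mu_n\le x+t\sqrt x}d_n=\kappa C_*.
\end{equation}
\end{itemize}
\end{Th}

Averages over windows of square root length are familiar from Borel summability. See Bingham (1981).

If the laws converge, at whatever rate, then the losses enter only through the constant of the limiting model.

\begin{Prop}\label{converge}
Assume $(H1)$ and that $\Exp(\zeta_n^a)\le K$ for every $n$. Let $(A_n,B_n,M_n)$ converge in law to $(A,B,M)$, where $\Exp(A^\kappa)=1$ and $\kappa\in(0,a)$. Let $C_0$ be the constant in \eqref{KG} for i.i.d.\ copies of $(A,B,M)$. Then
$$\lim_{u\to\infty}\psi(u)/G(u)=\kappa\,\Exp(A^\kappa\log A)\,C_0.$$
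\end{Prop}

Finally, let a $\sigma$-field ${\cal G}$ describe a random scenario, such as a sequence of market regimes, volatilities or growth rates. The scenario need not be Markovian, mixing or stationary. We impose only a condition of the type used for rough estimates in Glynn and Whitt (1994) and Nyrhinen (1999).

\begin{Th}\label{scenario}
Suppose that, given ${\cal G}$, the years are independent and satisfy $(H1)$ and $(H3)$ with non-random bounds. Let $\psi_n^{\cal G}$ be \eqref{psin} for the conditional laws. Suppose that the limit $\Lambda(\alpha)=\lim n^{-1}\log\Exp(\Pi_n^\alpha)$ exists near $\kappa\in(0,a)$ and is differentiable at $\kappa$, with $\Lambda(\kappa)=0<\Lambda'(\kappa)$. Then the conclusions of Theorem \ref{sharp} hold with $\Exp(\psi_n^{\cal G})$ in place of $\psi_n$.
\end{Th}

\subsection{The case of large run-off companies}

We take the run-off model of Nyrhinen (2016) with deterministic mixing variables. The rates of inflation and return $(i,r),(i_1,r_1),\ldots$ are i.i.d.\ with values in $(-1,\infty)^2$. The inflation-free total claim amounts $V_n$ are independent of each other and of these rates. Each $V_n$ is compound Poisson with claim size $Z>0$, mean claim size $m_Z$ and Poisson parameter
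$$\nu_n=\lambda f(n)e^{-\varphi n}.$$
Here $\varphi>0$, the function $f$ is positive and regularly varying, and $\lambda$ measures the size of the portfolio. There are no premiums, so that
$$A_n=\frac{1+i_n}{1+r_n}\quad\mbox{and}\quad B_n=M_n=(1+i_n)V_n.$$
Write $\Lambda_A(\alpha)=\log\Exp(A_1^\alpha)$. Suppose that there are $1<\rate_2<\rate_1<a$ with
$$\Lambda_A(\rate_1)=\varphi\rate_1\quad\mbox{and}\quad\Lambda_A(\rate_2)=\varphi.$$
Put $\tau_1=1/(\Lambda_A'(\rate_1)-\varphi)$ and $\tau_2=1/\Lambda_A'(\rate_2)$, and let
$$F=m_Z\sum_{n=1}^\infty e^{-\varphi n}\Pi_{n-1}(1+i_n).$$
Define
$$C_1=\lim_{u\to\infty}u^{\rate_1}\Prob(F>u)\quad\mbox{and}\quad
C_2=\frac{\Exp((1+i)^{\rate_2})\Exp(Z^{\rate_2})e^{-\varphi}\tau_2}{\rate_2}.$$
Under the conditions below, $C_1$ is positive and is given by Theorem \ref{goldie}.

\begin{Th}\label{runoff}
In the above model, assume $(H1)$ and that $\Exp((1+i)^a+Z^a)<\infty$. Then, uniformly for $\lambda\ge1$, as $u/\lambda\to\infty$,
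\begin{equation}\label{two}
\psi(u)=(1+o(1))\left[C_1\left(\frac{\lambda f(\tau_1\log(u/\lambda))}u\right)^{\rate_1}+C_2\,\frac{\lambda f(\tau_2\log u)}{u^{\rate_2}}\right].
\end{equation}
\end{Th}

The second term is the last-claim estimate of Nyrhinen (2016), and it dominates for fixed $\lambda$. The first term describes ruin at a time when the claims are still numerous and can be replaced by their mean. If $f\equiv1$ then the first term dominates until $u$ reaches the order $\lambda^{(\rate_1-1)/(\rate_1-\rate_2)}$. No intermediate mechanism contributes to the leading order.

\section{Applied examples}\label{examples}

\subparagraph*{A non-homogeneous Sparre Andersen model}
Let the log-price be a L\'evy process $\{\eta_t\}$ with a non-trivial Gaussian part and a finite mean. Suppose that $\Exp(e^{-\kappa\eta_1})=1$ and $\Exp(e^{-a\eta_1})<e^\rho$ for some $0<\kappa<a$ and $\rho<\infty$. The $n$th claim has size $Z_n\geq0$ and arrives at time $t_n=\theta_1+\cdots+\theta_n$. Between $t_{n-1}$ and $t_n$, the premium rate is a constant $c_n\ge0$. All the $\theta$- and $Z$-variables and the price process are independent, but their laws may vary with $n$. Assume that
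$$\sup_n\left(c_n+\Exp(Z_n^a)+\Exp(e^{\rho\theta_n})\right)<\infty,\quad\inf_n\Prob(\theta_n>\delta)>0,\quad\inf_n\Prob(Z_n>y)>0$$
for some $\delta>0$ and every $y$. Take
$$A_n=e^{\eta_{t_{n-1}}-\eta_{t_n}}\quad\mbox{and}\quad B_n=M_n=A_nZ_n-c_n\int_{t_{n-1}}^{t_n}e^{\eta_{t_{n-1}}-\eta_s}ds.$$
The Gaussian part gives the non-lattice condition in $(H1)$. Doob's inequality for the martingale $e^{-\kappa\eta_t}$ gives the moment bound in $(H3)$, and $\inf_n\Prob(B_n>y)>0$ for every $y$. Further, $\Lambda_n(\kappa)=0$ for every $n$.

By Theorem \ref{sharp} and estimates \eqref{hgauss} and \eqref{GH} below, $\psi(u)\asymp u^{-\kappa}$. The exact asymptotic form is \eqref{gauss}, and $u^\kappa\psi(u)$ converges precisely when \eqref{window} holds for some $C_*$.

\subparagraph*{Lengthening business cycles}
Let the $A_n$ be i.i.d.\ with mean one, and assume $(H1)$ with $a>1$. Take $B_n=M_n=2+\sin(n^\gamma)$, where $\gamma\in(0,1]$. Then $\kappa=1$, $d_n=B_n$, and $\mu_n$ is proportional to $n$. The losses have the long-run average 2 for every $\gamma$. Nevertheless, Theorem \ref{power} shows that $u\psi(u)$ converges if and only if $\gamma>1/2$.

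\section{A numerical example}\label{numerical}

We compare \eqref{two} with the simulations in Table 5.2 of Nyrhinen (2016). There $\log(1+r)$ is normal with mean and variance $0.1$, $\log(1+i)=0.05$, $\varphi=0.1$, $f\equiv1$, and $Z$ is standard exponential. Hence $\rate_1=3$, $\rate_2=2$ and $\tau_1=\tau_2=C_2=20/3$.

The first two moments of $e^{-\varphi}A_1$ both equal $e^{-0.1}$. With $z=1/(e^{0.1}-1)$, Theorem \ref{goldie} gives
$$C_1=\tfrac{20}9\,e^{-0.15}\left(1+6z+6z^2\right)\approx1149.$$
In Table 5.1 below, $\hat E_1$ is the last-claim estimate and $\hat E_2$ the simulated probability, both as reported by Nyrhinen. The value of \eqref{two} is $\hat E$. The last column is computed from the reported quotients $\hat E_2/\hat E_1$.

\begin{center}
Table 5.1, $\lambda=100$\\[2mm]
\begin{tabular}{|r|c|c|r|c|c|}
\hline
$u$&$\hat E_1$&$\hat E_2$&$\hat E_2/\hat E_1$&$\hat E$&$\hat E_2/\hat E$\rule{0pt}{13pt}\\
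\hline
$5\,000$&$2.7\times10^{-5}$&$7.2\times10^{-3}$&269&$9.2\times10^{-3}$&0.78\\
$10\,000$&$6.7\times10^{-6}$&$1.0\times10^{-3}$&157&$1.2\times10^{-3}$&0.91\\
$50\,000$&$2.7\times10^{-7}$&$9.6\times10^{-6}$&36&$9.5\times10^{-6}$&1.02\\
\hline
\end{tabular}
\end{center}

The two terms of \eqref{two} are equal at $u\approx172\lambda^2$. For $\lambda=100$, the last-claim term is therefore the larger one only when the estimate is below about $5\times10^{-10}$.

\section{Proofs}\label{proofs}

Five lemmas are stated first, and their proofs close the section. Hypothesis $(H1)$ is in force. The letters $c$ and $C$ stand for positive constants which may change from line to line. In the lemmas and in the proof of Theorem \ref{general}, they depend only on $a,K,b$ and $\eps$, unless stated otherwise.

Write $x=\log u$ and $X_n=\Pi_{n-1}\zeta_n$. Since $M_k\ge B_k$, we have $Y_{n-1}-Y_m\le R_{m,n-1}$ for $m<n$. This and the definition of $R_{m,n}$ give
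\begin{eqnarray}
0\ \le\ R_{m,n}-R_{m,n-1}&\le&X_n,\quad m<n,\label{F1}\\
|R_{l,n}-R_{m,n}|&\le&X_{l+1}+\cdots+X_m,\quad l\le m\le n.\label{F2}
\end{eqnarray}

\begin{Lm}\label{cumulant}
{\rm(a)} We have $|\Gamma_n|\le C$ on $[0,a]$ and $\Gamma_n''\ge c$ on $(0,a)$. On $J$, the first three derivatives of $\Gamma_n$ are bounded by $C$, and
\begin{equation}\label{convex}
\Gamma_n(\alpha/2)\le\Gamma_n(\alpha)/2-c,\qquad\alpha\Gamma_n'(\alpha)\ge\Gamma_n(\alpha)+c.
\end{equation}
{\rm(b)} If $k\in W_n$ then $|\alpha_k-\alpha_n|\le CL_n/n$ and $u^{-\alpha_n}\Exp(X_k^{\alpha_n})\le Cw_kh_k$.

\noindent{\rm(c)} Let $\beta$ be an interior point of $J$ and let $z_n=x-\Lambda_n'(\beta)$. With constants which may depend on $\beta$, we have $|\alpha_n-\beta|\le C|z_n|/n$ and
\begin{equation}\label{hgauss}
e^{-Cz_n^2/n}\le\frac{h_n}{u^{-\beta}\Exp(\Pi_n^\beta)}\le e^{-c\min(z_n^2/n,\,|z_n|)}.
\end{equation}
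\end{Lm}

The next lemma says that two distant years rarely produce large discounted losses together. It is essential that $\alpha$ and $\beta$ may differ.

\begin{Lm}\label{decouple}
For $k\le n$ and $\alpha,\beta\in J$,
$$\Exp\left(X_k^{\alpha/2}X_n^{\beta/2}\right)\le Ce^{-c(n-k)}\sqrt{\Exp(X_k^\alpha)\Exp(X_n^\beta)}.$$
\end{Lm}

\begin{Lm}\label{increment}
Put $d_{n,n}=0$. For $0\le l<m\le n$ and $\alpha\in J$,
$$|d_{l,n}(\alpha)-d_{m,n}(\alpha)|\le Ce^{-c(n-m)}\sum_{k=l+1}^ne^{-c(n-k)}\Exp(X_k^\alpha).$$
\end{Lm}

We also need a local limit theorem in the spirit of Petrov (1965).

\begin{Lm}\label{local}
Let $\alpha\in J$ and $m\ge1$. There is a function $g$ with
$$0\le g(z)\le C/\sqrt m\quad\mbox{and}\quad\left|\sqrt{2\pi\Lambda_m''(\alpha)}\,g(z)-1\right|\le C(1+z^2)/m$$
for all $z$, such that for every $u>0$ and every bounded interval $I\subset(0,\infty)$,
$$\left|\frac{\Prob(u/\Pi_m\in I)}{u^{-\alpha}\Exp(\Pi_m^\alpha)}-\int_Iy^{\alpha-1}g\left(x-\Lambda_m'(\alpha)-\log y\right)dy\right|\le Ce^{-cm}(\sup I)^\alpha.$$
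\end{Lm}

\begin{Lm}\label{limit}
Consider a sequence of models which satisfy $(H1)$ and $\sup_k\Exp(\zeta_k^a)\le K$ with common constants. Along the sequence, let $n\to\infty$ and $\alpha\to\kappa$, where $\kappa$ is an interior point of $J$. Suppose that $(A_k,B_k,M_k)$ converges in law to $(A,B,M)$, uniformly for $k\in W_n$, and that $\Exp(A^\kappa)=1$. Then $d_{m_n,n}(\alpha)/\Exp(\Pi_n^\alpha)$ tends to a finite limit $\Theta$ which depends only on the law of $(A,B,M)$.
\end{Lm}

{\bf Proof of Theorem \ref{general}.}
Apply Lemma \ref{increment} with the pair $(l,m)$ equal to $(m_n,n)$. Together with Lemma \ref{cumulant}(b), this gives \eqref{psibound}.

When $n$ is fixed, we abbreviate $m=m_n$, $L=L_n$ and $\alpha=\alpha_n$. Put
$$\rho_n=\Prob(R_{m,n-1}\le u<R_{m,n})\quad\mbox{and}\quad S_n=\sum_{k\in W_n}w_kh_k.$$
By \eqref{F2} and Lemma \ref{cumulant}(b),
\begin{equation}\label{crude}
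u^{-\alpha}\Exp(R_{m,n}^\alpha)\le CL^aS_n.
\end{equation}

{\it Step 1.} We replace $\Prob(T=n)$ by $\rho_n$. Let $\delta_n=n^{-4}/4$, and call year $n$ {\it large} if $X_n>\delta_nu$. Define the events
\begin{eqnarray*}
{\cal A}_n&=&\{X_n>\delta_nu,\mbox{ and }X_k>\delta_nu\mbox{ for some }k\le m_n\},\\
{\cal B}_n&=&\{|R_{m_n,j}-u|\le n^{-3}u/2\mbox{ for }j=n-1\mbox{ or }j=n\}.
\end{eqnarray*}
Suppose that neither ${\cal A}_n$ nor ${\cal B}_n$ occurs. If year $n$ is large then $|R_{0,j}-R_{m,j}|\le n^{-3}u/4$ for $j=n-1,n$, by \eqref{F2}. Hence $T=n$ is equivalent to $R_{m,n-1}\le u<R_{m,n}$. If year $n$ is not large then $R_{m,n-1}\le u<R_{m,n}$ is impossible by \eqref{F1}.

We must still treat ruin in a year which is not large. Since $\sum\delta_n<1$, some earlier year is then large. Let $j$ be the last such year. By \eqref{F1},
$$0\le u-R_{0,j}\le u\sum_{k>j}\delta_k\le j^{-3}u/12.$$
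Unless ${\cal A}_j$ occurs, \eqref{F2} gives $|R_{m_j,j}-u|\le j^{-3}u/3$, so that ${\cal B}_j$ occurs. The events $\{T=n\}$ are disjoint, and therefore
\begin{equation}\label{step1}
\sum_n|\Prob(T=n)-\rho_n|\le2\sum_n\left(\Prob({\cal A}_n)+\Prob({\cal B}_n)\right).
\end{equation}

By Markov's inequality and Lemma \ref{decouple},
$$\Prob({\cal A}_n)\le\delta_n^{-a}\sum_{k\le m}\Exp\left((X_k/u)^{\alpha_k/2}(X_n/u)^{\alpha_n/2}\right)\le Cn^{4a}\sum_{k\le m}e^{-c(n-k)}(w_kh_k+w_nh_n).$$
Here $n-k\ge\log^2(n+1)$, so that $\sum_n\Prob({\cal A}_n)\le C\sum_nn^{-2}w_nh_n$.

To estimate $\Prob({\cal B}_n)$, condition on $R_{m,j}/\Pi_m$, which is independent of $\Pi_m$. Then $u/\Pi_m$ has to lie in an interval around this value of relative length $O(n^{-3})$. For large $n$, Lemma \ref{local} and \eqref{crude} give
$$\Prob({\cal B}_n)\le C(n^{-3}+e^{-cm})L^aS_n\le Cn^{-2}S_n.$$
For bounded $n$, the last bound follows from \eqref{crude} and Markov's inequality. Thus \eqref{step1} is at most $C\sum_nn^{-2}S_n$.

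{\it Step 2.} Let $n$ exceed a sufficiently large constant $n_0$, and suppose that $\alpha$ is an interior point of $J$. Then $\Lambda_n'(\alpha)=x$, so that $|x-\Lambda_m'(\alpha)|\le CL$. Put
$$q_n(y)=\Prob(R_{m,n-1}\le y\Pi_m<R_{m,n}).$$
For every $\beta\in J$,
\begin{equation}\label{mellin}
d_{m,n}(\beta)=\beta\,\Exp(\Pi_m^\beta)\int_0^\infty y^{\beta-1}q_n(y)\,dy.
\end{equation}
The moments of $R_{m,n}/\Pi_m$ of the orders $\beta\pm\eps$ are at most $e^{CL}\sum_{k\in W_n}w_k$. Hence for $D>0$,
\begin{equation}\label{tails}
\int_{|\log y|>DL}y^{\beta-1}q_n(y)\,dy\le Ce^{(C-\eps D)L}\sum_{k\in W_n}w_k.
\end{equation}
Condition on the years in $W_n$, and use Lemma \ref{local} and \eqref{crude}. We obtain
$$\rho_n=u^{-\alpha}\Exp(\Pi_m^\alpha)\int_0^\infty y^{\alpha-1}q_n(y)\,g\left(x-\Lambda_m'(\alpha)-\log y\right)dy+O(n^{-2}S_n).$$
By \eqref{mellin}, the main term becomes $\psi_n$ if $g$ is replaced by $(2\pi\Lambda_n''(\alpha))^{-1/2}$.

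We have $u^{-\alpha}\Exp(\Pi_m^\alpha)\le e^{CL}h_k$ for $k\in W_n$. Thus we can fix $D$ in \eqref{tails} so that the range $|\log y|>DL$ contributes $O(n^{-2}S_n)$ to both $\rho_n$ and $\psi_n$. In the remaining range, the replacement causes the relative error $O(L^2/n)$. Consequently,
$$|\rho_n-\psi_n|\le CL^2\psi_n/n+Cn^{-2}S_n.$$

{\it Step 3.} For every $n$, \eqref{crude} gives $\rho_n+\psi_n\le CL^aS_n$. If $n\le n_0$ then this is at most $Cn^{-2}S_n$. If $n>n_0$ and $\alpha$ is an endpoint of $J$ then $W_n$ contains no regular year, by Lemma \ref{cumulant}(b).

Each $k$ belongs to at most $CL_k$ windows $W_n$, and these satisfy $k\le n\le Ck$. The years $n>n_0$ with $\alpha_n$ at an endpoint therefore contribute at most $C\sum_{k\notin\cR}kp_k$. By \eqref{psibound}, all the other errors add up to at most $C\sum_kL_k^2p_k/k$. This proves \eqref{main}.
\halmos

{\bf Proof of Theorem \ref{sharp}.}
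Write
$$H(u)=\sum_n\frac{h_n}{\sqrt n}\quad\mbox{and}\quad\cE(u)=\sum_{n\in\cR}\frac{L_n^2h_n}{n^{3/2}}+\sum_{n\notin\cR}\sqrt n\,h_n.$$
A regular year satisfies $x=\Lambda_n'(\alpha_n)\le Cn$. For large $u$, the first sum in $\cE(u)$ is thus at most $Cx^{-1}(\log x)^4H(u)$.

{\it Step 1.} We compare $G$ and $\psi$ with $H$ without using $(H2)$, assuming that $H$ and $\cE$ are finite. Always $\Prob(\Pi_n>u)\le h_n$. For $n\in\cR$, Lemma \ref{local} with $I=(0,1)$ gives
\begin{equation}\label{petrov}
\Prob(\Pi_n>u)=\frac{(1+O(1/n))\,h_n}{\alpha_n\sqrt{2\pi\Lambda_n''(\alpha_n)}}.
\end{equation}
Therefore
\begin{equation}\label{GH}
cH(u)-C\cE(u)\le G(u)\le CH(u)+C\cE(u).
\end{equation}
Theorem \ref{general}, applied with $\zeta_n$ in place of both $B_n$ and $M_n$, yields
\begin{equation}\label{upper}
\psi(u)\le\Prob\Big(\sum_kX_k>u\Big)\le CH(u)+C\cE(u).
\end{equation}

For a lower bound, let ${\cal P}$ be a residue class modulo an integer $\ell$. Consider the auxiliary model with $B_n=0$ and $M_n={\bf 1}(n\in{\cal P})$. In this model, for $n\in{\cal P}$,
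$$R_{m_n,n}^\alpha-R_{m_n,n-1}^\alpha\ge X_n^\alpha-\sum_kX_k^{\alpha/2}X_n^{\alpha/2},$$
where $k$ runs over the years in ${\cal P}\cap W_n$ with $k<n$. Lemmas \ref{cumulant}(b) and \ref{decouple} then give
$$\sum_{n\in{\cal P}}\psi_n\ge(c-Ce^{-c\ell})\sum_{n\in{\cal P}}h_n/\sqrt n.$$
Fix a large $\ell$, and choose the class for which the last sum is largest. Theorem \ref{general} shows that
\begin{equation}\label{supPi}
\Prob(\sup\nolimits_{n\ge0}\Pi_n>u)\ge cH(u)-C\cE(u).
\end{equation}

Return to the original model. Let $\gamma\in(0,1)$, and let $\sigma$ be the first $m\ge0$ with $\Pi_m>\gamma u$. By \eqref{F2}, ruin occurs if
$$\sigma=m,\quad X_1+\cdots+X_m\le u\quad\mbox{and}\quad\sup\nolimits_nR_{m,n}/\Pi_m>2/\gamma.$$
The third event is independent of the first two. By $(H3)$, its probability is at least some $c_\gamma>0$. Clearly $H(\gamma u)\ge\gamma^{-b}H(u)$, so that \eqref{upper} and \eqref{supPi} give
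\begin{equation}\label{lower}
\psi(u)\ge c_\gamma\left[(c\gamma^{-b}-C)H(u)-C\cE(\gamma u)-C\cE(u)\right].
\end{equation}
We fix $\gamma$ with $c\gamma^{-b}-C\ge1$. Note that $H(\gamma u)\le\gamma^{-a}H(u)$.

{\it Step 2.} We show that under $(H2)$,
\begin{equation}\label{small}
\cE(u)=O\left(x^{-1}(\log x)^4\right)H(u).
\end{equation}
Take $b$ and $\eps$ so small that $\beta:=b+2\eps<\beta_0$ and $a-2\eps>\beta_2$. For $u\ge1$,
\begin{equation}\label{late}
h_n\le e^{\Lambda_n(\beta_0)}\le Ce^{-cn},
\end{equation}
so that $H$ and $\cE$ are finite. By \eqref{convex}, $\Lambda_n'(\beta_1)\ge cn$ for large $n$, and this sequence has bounded increments. Hence some $n\asymp x$ satisfies $|x-\Lambda_n'(\beta_1)|\le C$. Now \eqref{hgauss} gives
\begin{equation}\label{Hlow}
H(u)\ge u^{-\beta_1-o(1)}.
\end{equation}

By Jensen's inequality, $\Lambda_n(\beta)\ge-\beta Kn$. Thus $(\beta_0-\beta)\Lambda_n'(\beta)\le\Lambda_n(\beta_0)+\beta Kn$. If $\beta$ is small enough, this is negative for large $n$. For large $u$, it follows that $\alpha_n\ge\beta$ for every $n$. A year $n\notin\cR$ must then have $x>\Lambda_n'(\beta_2)$. By the last condition in $(H2)$,
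$$\log h_n\le\Lambda_n(\beta_2)-\beta_2x\le-\beta_1x-(\beta_2-\beta_1)(x-\Lambda_n'(\beta_2))-cn+C.$$
Since $\Lambda_n'(\beta_2)\le Cn$, the right hand side is at most $-\beta_1x-c(x+n)+C$. This and \eqref{Hlow} prove \eqref{small}.

By Step 1, $\psi\asymp H\asymp G$. Now \eqref{tv} follows from \eqref{main} and \eqref{small}.
\halmos

{\bf Proof of Theorem \ref{power}.}
We may assume that $\kappa\in(b+2\eps,a-2\eps)$. Put $z_n=x-\mu_n$, and recall that $\psi\asymp H$. By Lemma \ref{cumulant}(a), for $0\le k\le n$,
\begin{equation}\label{mu}
\Lambda_n(\kappa)-\Lambda_k(\kappa)+c(n-k)\le\kappa(\mu_n-\mu_k)\le C(n-k).
\end{equation}

{\it Part} (i). Assume \eqref{cesaro}. Then $\mu_n\asymp n$, and $H(u)\ge u^{-\kappa-o(1)}$ as in \eqref{Hlow}. Let $\delta\in(0,1/2)$. If $|z_n|>\delta x$ then $|z_n|\ge c_\delta(x+n)$. By \eqref{hgauss}, there is $\delta'>0$ such that
\begin{equation}\label{conc}
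\sum_{|z_n|>\delta x}h_n=O(u^{-\kappa-\delta'}).
\end{equation}
The remaining years have $n\asymp x$ and $h_n\le u^{-\kappa+o(1)}$. Thus $H(u)=u^{-\kappa+o(1)}$.

Conversely, suppose that $H(u)=u^{-\kappa+o(1)}$. If $x=\mu_n$ then
\begin{equation}\label{back}
\Exp(\Pi_n^\kappa)=u^\kappa h_n\le\sqrt n\,u^\kappa H(u).
\end{equation}
By \eqref{mu}, $\mu_n\asymp n$ along the years with $\Lambda_n(\kappa)\ge0$. Hence $\limsup\Lambda_n(\kappa)/n\le0$.

By \eqref{late}, for each large $x$ there is a year $n=n(x)\le Cx$ with $h_n\ge u^{-\kappa-o(1)}$. The upper bound in \eqref{hgauss} forces $\Lambda_n(\kappa)=o(x)$ and $\mu_n=x+o(x)$. Now \eqref{mu} shows that $n(x)\ge cx$ and $n(x+1)-n(x)=o(x)$. Every large $N$ is therefore within $o(N)$ of some $n(x)$. The increments of $\Lambda_n(\kappa)$ are bounded, so that \eqref{cesaro} follows.

{\it Part} (ii). Let $\Exp(\Pi_n^\kappa)=O(n^q)$, where $q\ge0$. Then $d_n=O(n^q)$ by Lemma \ref{increment}. Call $n$ {\it central} if $|z_n|\le\sqrt x\log x$. If $n$ is not central then $|z_k|>\sqrt x(\log x)/2$ for all $k\in W_n$. By \eqref{psibound} and \eqref{hgauss}, these years contribute $o(1)$ to $u^\kappa\sum\psi_n$. They also contribute $o(1)$ to the series in \eqref{gauss}.

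For central $n$, we have $n\asymp x$ and $|\alpha_n-\kappa|\le Cx^{-1/2}\log x$. Taylor's formula gives, uniformly,
$$u^\kappa h_n=(1+o(1))\,\Exp(\Pi_n^\kappa)e^{-z_n^2/(2v_n)}\quad\mbox{and}\quad\Lambda_n''(\alpha_n)=(1+o(1))v_n.$$
Since $L_n|\alpha_n-\kappa|\to0$, it follows from \eqref{mellin} and \eqref{tails} that
$$\frac{d_{m_n,n}(\alpha_n)}{\Exp(\Pi_n^{\alpha_n})}=(1+o(1))\frac{d_{m_n,n}(\kappa)}{\Exp(\Pi_n^\kappa)}+O(e^{-L_n}).$$
Finally, $d_{m_n,n}(\kappa)=d_n+O(n^qe^{-cL_n})$ by Lemma \ref{increment}. The additive errors sum to $o(1)$, so that Theorem \ref{sharp} implies \eqref{gauss}.

{\it Part} (iii). In view of (i), we may assume \eqref{cesaro}. We first check that (ii) applies under either condition. If $u^\kappa\psi(u)$ converges then this is immediate from \eqref{back}. If \eqref{window} holds then $\Exp(R_{0,N}^\kappa)=\sum_{n\le N}d_n=O(N)$. Let $N$ be the integer part of a large multiple of $x$. By \eqref{tv}, \eqref{psibound} and \eqref{late}, for large $u$,
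$$\psi(u)\le2\,\Prob(T\le N)\le2u^{-\kappa}\Exp(R_{0,N}^\kappa)=O(xu^{-\kappa}).$$
Then \eqref{back} gives $\Exp(\Pi_n^\kappa)=O(n^{3/2})$.

It remains to show that \eqref{window} is equivalent to $\Phi(x)\to\kappa C_*$, where $\Phi(x)=\sum_nd_n\phi_{v_n}(x-\mu_n)$. Let the measure $\omega_x$ put the mass $d_n/\sqrt x$ at $(\mu_n-x)/\sqrt x$ for each $n$. Either condition implies that $\omega_x((0,1])$ is bounded for large $x$. Hence $\omega_x$ is uniformly bounded on the unit subintervals of $[-\log x,\log x]$.

By \eqref{mu} and \eqref{cesaro}, any two central years differ by $o(x)$. Every sequence $x\to\infty$ thus has a subsequence along which $v_n/x\to v\in(0,\infty)$ uniformly for central $n$, and $\omega_x$ converges vaguely to a measure $\omega$. This measure is uniformly bounded on unit intervals. Along the subsequence, the decay of the normal density gives
$$\Phi(x+s\sqrt x)\to(\phi_v*\omega)(s)\quad\mbox{for every real }s.$$

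If \eqref{window} holds then every such $\omega$ is $\kappa C_*$ times the Lebesgue measure, and $\Phi(x)\to\kappa C_*$. If $\Phi(x)\to\kappa C_*$ then $\phi_v*\omega\equiv\kappa C_*$. Here $\omega$ is a tempered distribution and the Fourier transform of $\phi_v$ has no zeros. Hence $\omega$ is again $\kappa C_*$ times the Lebesgue measure, and \eqref{window} follows.
\halmos

{\bf Proof of Proposition \ref{converge}.}
By uniform integrability, $\Gamma_n(\kappa)\to0$, so that \eqref{cesaro} holds. Estimates \eqref{GH}, \eqref{small} and \eqref{conc} concern the discount factors only. They give $G\asymp H$ and, with Theorem \ref{general}, $\psi=\sum\psi_n+o(G)$. By \eqref{conc} and \eqref{psibound}, the years with $|x-\mu_n|>\delta x$ contribute $o(G)$ to both $\sum\psi_n$ and $G$.

For the other years, $n\asymp x$ and $|\alpha_n-\kappa|\le C\delta$. By \eqref{petrov} and Lemma \ref{limit}, $\psi_n/\Prob(\Pi_n>u)$ tends to $\Theta$ uniformly, as first $u\to\infty$ and then $\delta\to0$. Thus $\psi/G\to\Theta$.

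The same is true in the limiting i.i.d.\ model, which also satisfies our assumptions. There the key renewal theorem gives $u^\kappa G(u)\to1/(\kappa\,\Exp(A^\kappa\log A))$. Hence $C_0$ exists and
\begin{equation}\label{theta}
\Theta=\kappa\,\Exp(A^\kappa\log A)\,C_0.
\end{equation}
\halmos

{\bf Proof of Theorem \ref{scenario}.}
Let $\Lambda_n,h_n,\cR,H$ and $\cE$ refer to the conditional laws. Take $b+2\eps<\kappa/2$ and $a-2\eps>\kappa$. By assumption, $\Exp(e^{\Lambda_n(\kappa)})=e^{o(n)}$. By \eqref{convex}, $h_n\le e^{\Lambda_n(\kappa)/2-cn}$ for $u\ge1$, so that $\Exp(H(u))$ and $\Exp(\cE(u))$ are finite.

If $n\notin\cR$ then $|x-\Lambda_n'(\kappa)|\ge cn$ by Lemma \ref{cumulant}(c). Since $|\Lambda_n'(\kappa)|\le Cn$, we even have $|x-\Lambda_n'(\kappa)|\ge c(x+n)$. Now \eqref{hgauss} gives
\begin{equation}\label{annealed}
\Exp(\cE(u))\le Cx^{-1}(\log x)^4\,\Exp(H(u))+Cu^{-\kappa-c}.
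\end{equation}

Under the measure with density $\Pi_n^\kappa/\Exp(\Pi_n^\kappa)$, Chernoff's bound shows that $n^{-1}\log\Pi_n\to\Lambda'(\kappa)$ in probability. Let $\delta>0$ and $n=\lceil(1+\delta)x/\Lambda'(\kappa)\rceil$. It follows that
$$\Prob(u<\Pi_n<u^{1+2\delta})\ge u^{-\kappa(1+2\delta)-o(1)}.$$
Hence $G(u)\ge u^{-\kappa-o(1)}$.

The constants in \eqref{main}, \eqref{GH}, \eqref{upper} and \eqref{lower} are non-random, so that we may take expectations. By \eqref{GH} and \eqref{annealed}, $\Exp(H(u))\ge u^{-\kappa-o(1)}$. The last term of \eqref{annealed} is therefore negligible. We conclude that $\psi(u)\asymp\Exp(H(u))\asymp G(u)$, and \eqref{main} gives the required version of \eqref{tv}.
\halmos

{\bf Proof of Theorem \ref{runoff}.}
We argue along an arbitrary sequence with $\lambda\ge1$ and $u/\lambda\to\infty$. Put
$$N_1=\tau_1\log(u/\lambda),\quad N_2=\tau_2\log u,\quad Q_1=(\lambda f(N_1)/u)^{\rate_1},\quad Q_2=\lambda f(N_2)u^{-\rate_2}$$
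and $Q=Q_1+Q_2$. Choose $b>1$ and $\eps$ such that $\rate_1,\rate_2\in(b+2\eps,a-2\eps)$.

Let $s_n=\max(1,\nu_n)$. The time of ruin does not change if $A_n$, $B_n=M_n$ and $u$ are replaced by $A_ns_{n+1}/s_n$, $B_n/s_n$ and $u/s_1$. We apply Theorem \ref{general} to this scaled model, to which $X_n,w_n,\alpha_n,p_n$ and $\psi_n$ now refer. It satisfies $(H1)$ uniformly in $\lambda$. For $\alpha\in[1,a]$, we have $\Exp(V_n^\alpha)\le C(\nu_n+\nu_n^\alpha)$, so that $w_n\le C\min(1,\nu_{n+1})$.

{\it Step 1.} We locate the years which matter. Define
$$p_{n1}=\frac1{\sqrt n}\min_{\alpha\in J}(\nu_{n+1}/u)^\alpha e^{n\Lambda_A(\alpha)}\quad\mbox{and}\quad
p_{n2}=\frac{\nu_{n+1}}{\sqrt n}\min_{\alpha\in J}u^{-\alpha}e^{n\Lambda_A(\alpha)}.$$
Then
\begin{equation}\label{compare}
\begin{array}{lll}
p_n\le Cp_{n1},&p_{n2}\le\nu_{n+1}^{1-b}\,p_{n1}&\mbox{if }\nu_{n+1}\ge1,\\[1mm]
p_n\le Cp_{n2},&p_{n1}\le\nu_{n+1}^{b-1}\,p_{n2}&\mbox{if }\nu_{n+1}\le1.
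\end{array}
\end{equation}
Let $I_j=\{n;\,|n-N_j|\le N_j^{3/5}\}$ for $j=1,2$. Both $f(n)$ and $1/f(n)$ grow at most polynomially. Hence the upper bound in \eqref{hgauss} gives $\sum_{n\notin I_j}np_{nj}=o(Q_j)$.

Put $\chi_1=e^{-\varphi\rate_1}$ and $\chi_2=e^{-\varphi}$. Uniformly for $n\in I_j$, the minimizer in $p_{nj}$ tends to $\rate_j$, and Taylor's formula gives
$$p_{nj}=(1+o(1))\frac{\chi_jQ_j}{\sqrt{N_j}}\exp\left(-\frac{(n-N_j)^2}{2\tau_j^2N_j\Lambda_A''(\rate_j)}\right).$$
In particular,
\begin{equation}\label{laplace}
\max_{n\in I_j}p_{nj}\le\frac{CQ_j}{\sqrt{N_j}}\quad\mbox{and}\quad
\sum_np_{nj}=(1+o(1))\chi_j\tau_jQ_j\sqrt{2\pi\Lambda_A''(\rate_j)}.
\end{equation}
The years in $I_1$ with $\nu_{n+1}\ge1$ are regular, and so are the years in $I_2$ with $\nu_{n+1}\le1$. By \eqref{main} and \eqref{compare}, $\psi(u)=\sum\psi_n+o(Q)$.

{\it Step 2.} We discard the years of intermediate volume. The sequence $\nu_n$ is decreasing on $I_j$, with $\nu_{n+1}/\nu_n\to e^{-\varphi}$. Thus
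$$I_1'=\{n\in I_1;\ \log\nu_n>\log^3N_1\}\quad\mbox{and}\quad I_2'=\{n\in I_2;\ \log\nu_n<-\log^3N_2\}$$
are disjoint intervals of integers, possibly empty. Only $O(\log^3N_j)$ years in $I_j$ satisfy $|\log\nu_n|\le\log^3N_j$. For the other years in $I_j\setminus I_j'$, \eqref{compare} gives $p_{nj}=o(p_{n,3-j})$. By \eqref{laplace},
\begin{equation}\label{discard}
\sum_{n\notin I_j'}p_{nj}=o(Q),\quad j=1,2.
\end{equation}
Sum \eqref{psibound} over $n\notin I_1'\cup I_2'$, using $p_k\le C(p_{k1}+p_{k2})$. The terms $p_{kj}$ with $k\notin I_j'$ contribute $o(Q)$. Those with $k\in I_j'$ contribute $O(Q_j/\sqrt{N_j})$, because $n$ lies outside this interval. Hence only $I_1'$ and $I_2'$ need to be considered.

{\it Step 3.} Let $n\in I_1'$. Then $\nu_k\to\infty$ and $V_k/\nu_k\to m_Z$ in probability, uniformly for $k\in W_n$. Lemma \ref{limit} applies with $\kappa=\rate_1$, $A=e^{-\varphi}A_1$ and $B=M=(1+i_1)m_Z$. The total discounted loss of this limiting model is $e^\varphi F$, so that $\Theta=\rate_1C_1/(\chi_1\tau_1)$ by \eqref{theta}. Thus, uniformly for $n\in I_j'$,
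\begin{equation}\label{final}
\psi_n=(1+o(1))\frac{C_j\,p_{nj}}{\chi_j\tau_j\sqrt{2\pi\Lambda_A''(\rate_j)}}
\end{equation}
when $j=1$.

Let now $n\in I_2'$, $\alpha=\alpha_n$ and $S=\sum_{m_n<k<n}X_k$. Then $d_{m_n,n}(\alpha)=\Exp((S+X_n)^\alpha-S^\alpha)$ and
$$0\le(S+X_n)^\alpha-S^\alpha-X_n^\alpha\le2^a(S^\alpha+X_n^\alpha){\bf 1}(S>0,\,X_n>0).$$
The last event requires claims in year $n$ and in another year of $W_n$. By independence, the right hand side has mean at most
$$e^{CL_n}\max_{k\in W_n}\nu_k\,\Exp(X_n^\alpha)=o(1)\,\Exp(X_n^\alpha).$$
Further, $\Exp(V_n^\alpha)=(1+o(1))\nu_n\Exp(Z^{\rate_2})$ and $\nu_ne^{-\Lambda_A(\alpha)}=(1+o(1))\nu_{n+1}$. This proves \eqref{final} for $j=2$.

By \eqref{laplace}, \eqref{discard} and \eqref{final}, $\psi(u)=C_1Q_1+C_2Q_2+o(Q)$.
\halmos

{\bf Proof of Lemma \ref{cumulant}.}
(a) By $(H1)$ and Jensen's inequality, $-aK\le\Gamma_n\le\log(1+K)$. Give $\log A_n$ its tilted law, defined by the density $A_n^\alpha e^{-\Gamma_n(\alpha)}$. The first four moments are then bounded uniformly for $\alpha\in J$. This bounds the derivatives of $\Gamma_n$.

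Let $\hat g_\alpha$ be the characteristic function of the tilted law, where $\alpha\in(0,a)$. With an independent copy $A_n'$ of $A_n$,
$$1-|\hat g_\alpha(t)|^2=e^{-2\Gamma_n(\alpha)}\,\Exp\left((A_nA_n')^\alpha\left(1-\cos(t\log(A_n/A_n'))\right)\right).$$
Restrict the expectation to the event $\max(|\log A_n|,|\log A_n'|)\le8K^2$. Its complement has probability at most $1/(4K)$. For $|t|\ge1$, $(H1)$ therefore gives $1-|\hat g_\alpha(t)|^2\ge c$. Iteration of the inequality $1-|\hat g_\alpha(2t)|^2\le4(1-|\hat g_\alpha(t)|^2)$ now yields
\begin{equation}\label{cf}
|\hat g_\alpha(t)|\le e^{-c\min(t^2,1)}\quad\mbox{for all }t.
\end{equation}
Hence the variance $\Gamma_n''(\alpha)$ is at least $c$. Since $\Gamma_n(0)=0$, this implies \eqref{convex}.

(b) Put $F_n(\alpha)=\Lambda_n(\alpha)-\alpha x$ and $\delta=|\alpha_n-\alpha_k|$. On $J$, we have $F_n''\ge cn$ and $|F_n'-F_k'|\le CL_n$. Therefore
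$$0\le F_k(\alpha_n)-F_k(\alpha_k)\le CL_n\delta-cn\delta^2\le CL_n^2/n\le C.$$
Both claims follow, because $\Exp(X_k^\alpha)\le Cw_k\Exp(\Pi_k^\alpha)$ on $J$.

(c) For $\alpha\in J$, the quantity $F_n(\alpha)-F_n(\beta)+z_n(\alpha-\beta)$ lies between $cn(\alpha-\beta)^2$ and $Cn(\alpha-\beta)^2$. Minimization over $\alpha$ gives the result.
\halmos

{\bf Proof of Lemma \ref{decouple}.}
For $k=n$, this is Schwarz's inequality. For $k<n$, independence factorizes the left hand side as
$$\Exp\left(\Pi_{k-1}^{(\alpha+\beta)/2}\right)\Exp\left(\zeta_k^{\alpha/2}A_k^{\beta/2}\right)\Exp\left(\zeta_n^{\beta/2}\right)\prod_{k<j<n}e^{\Gamma_j(\beta/2)}.$$
Use Schwarz's inequality in the first three factors and \eqref{convex} in the product.
\halmos

{\bf Proof of Lemma \ref{increment}.}
Let $\theta=\min(1,b)$, $S=X_{l+1}+\cdots+X_n$ and $S'=X_{l+1}+\cdots+X_m$. For $s,t\in[0,S]$, we have $|s^\alpha-t^\alpha|\le C|s-t|^\theta S^{\alpha-\theta}$. Put
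$$\Delta=(R_{l,n}^\alpha-R_{l,n-1}^\alpha)-(R_{m,n}^\alpha-R_{m,n-1}^\alpha),$$
where the second bracket is zero if $m=n$. Pair the terms in the two possible ways, and use \eqref{F1} and \eqref{F2}. This gives $|\Delta|\le C\min(X_n,S')^\theta S^{\alpha-\theta}$. The bound also holds for $m=n$, since then $X_n\le S'$.

A sum of variables $X_k$ with distinct indices $k\le n$ is at most $2\max_k(n-k+1)^2X_k$. Thus
$$|\Delta|\le C\sum_{k=l+1}^m\sum_{j=l+1}^n(n-k+1)(n-j+1)^{2a}X_n^{\theta/2}X_k^{\theta/2}X_j^{\alpha-\theta}.$$
Write $U_j=X_j^\alpha$, $t_1=\theta/(2\alpha)$, $t_2=1-2t_1$ and $t=\min(\theta,\eps)/(4a)$. The last product of three variables equals
$$\left(\sqrt{U_nU_k}\right)^{2t}\left(\sqrt{U_nU_j}\right)^{2t}U_n^{t_1-2t}\,U_k^{t_1-t}\,U_j^{t_2-t}.$$
The five exponents are non-negative and sum to one. By H\"older's inequality and Lemma \ref{decouple}, the mean of the product is at most
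$$Ce^{-c(n-k)-c(n-j)}\,\Exp(U_n+U_k+U_j).$$
Summation over $k$ and $j$ proves the lemma, with a smaller $c$.
\halmos

{\bf Proof of Lemma \ref{local}.}
Work under the measure with density $\Pi_m^\alpha/\Exp(\Pi_m^\alpha)$. Let $\Xi=\log\Pi_m-\Lambda_m'(\alpha)$, with variance $v=\Lambda_m''(\alpha)\asymp m$ and characteristic function $\hat g$. For a small fixed $t_0$ and $|t|\le t_0$,
$$\log\hat g(t)=-vt^2/2+i\,e_1(t)+e_2(t),$$
where $e_1$ and $e_2$ are real, $|e_1(t)|\le Cm|t|^3$ and $|e_2(t)|\le Cmt^4$. By \eqref{cf}, there is $c_1>0$ such that $|\hat g(t)|\le e^{-2c_1m}$ for $|t|>t_0$.

Put $\delta=e^{-c_1m}$. Let $g$ be the density of the sum of $\Xi$ and an independent centred normal variable with variance $\delta^2$. Then
$$g(z)=\frac1{2\pi}\int{\rm Re}\left(e^{-itz}\hat g(t)\right)e^{-\delta^2t^2/2}\,dt.$$
The range $|t|>t_0$ contributes $O(\delta)$. For $|t|\le t_0$, the integrand is bounded in absolute value by $e^{-cmt^2}$, and it differs from $e^{-vt^2/2}$ by at most
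$$Ce^{-cmt^2}(mt^4+m^2t^6+\delta^2t^2+z^2t^2).$$
Integration gives both estimates for $g$.

The normal perturbation exceeds $\sqrt\delta$ in absolute value with probability at most $\delta$, and $g$ is bounded. Hence the probability that $\Xi$ lies in an interval differs from the integral of $g$ over it by at most $C\sqrt\delta$.

Finally, let $V=u/\Pi_m=\exp(x-\Lambda_m'(\alpha)-\Xi)$. The quotient in the lemma is the tilted mean of $V^\alpha{\bf 1}(V\in I)$. This function of $\Xi$ is bounded by $(\sup I)^\alpha$, and its upper level sets are intervals. Integration over the levels completes the proof.
\halmos

{\bf Proof of Lemma \ref{limit}.}
By uniform integrability, $\Gamma_k(\alpha)\to0$ uniformly for $k\in W_n$. For these $k$, we thus have $\Exp(X_k^\alpha)\le Ce^{o(1)(n-k)}\Exp(\Pi_n^\alpha)$. For fixed $j$, Lemma \ref{increment} shows that eventually
$$|d_{m_n,n}(\alpha)-d_{n-j,n}(\alpha)|\le Ce^{-cj}\,\Exp(\Pi_n^\alpha).$$
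By weak convergence and uniform integrability, $d_{n-j,n}(\alpha)/\Exp(\Pi_n^\alpha)$ tends to the value $\Theta_j$ of $d_{0,j}(\kappa)$ in the limiting i.i.d.\ model. All the limit points of $d_{m_n,n}(\alpha)/\Exp(\Pi_n^\alpha)$ therefore lie within $Ce^{-cj}$ of $\Theta_j$. Letting $j\to\infty$ proves the lemma, with $\Theta=\lim_j\Theta_j$.
\halmos

\section*{References}
{\small
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\item Bingham, N.~H. (1981). Tauberian theorems and the central limit theorem. {\em Ann. Probab.} {\bf 9}, 221--231.
\item Buraczewski, D., J.~F. Collamore, E.~Damek, and J.~Zienkiewicz (2016). Large deviation estimates for exceedance times of perpetuity sequences and their dual processes. {\em Ann. Probab.} {\bf 44}, 3688--3739.
\item Buraczewski, D., E.~Damek, and J.~Zienkiewicz (2016). On the Kesten--Goldie constant. {\em J. Difference Equ. Appl.} {\bf 22}, 1646--1662.
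\item Buraczewski, D., E.~Damek, and J.~Zienkiewicz (2018). Pointwise estimates for first passage times of perpetuity sequences. {\em Stoch. Proc. Appl.} {\bf 128}, 2923--2951.
\item Collamore, J.~F. (2009). Random recurrence equations and ruin in a Markov-dependent stochastic economic environment. {\em Ann. Appl. Probab.} {\bf 19}, 1404--1458.
\item Glynn, P.~W. and W.~Whitt (1994). Logarithmic asymptotics for steady-state tail probabilities in a single-server queue. {\em J. Appl. Probab.} {\bf 31A}, 131--156.
\item Goldie, C.~M. (1991). Implicit renewal theory and tails of solutions of random equations. {\em Ann. Appl. Probab.} {\bf 1}, 126--166.
\item Kesten, H. (1973). Random difference equations and renewal theory for products of random matrices. {\em Acta Math.} {\bf 131}, 207--248.
\item Nyrhinen, H. (1999). On the ruin probabilities in a general economic environment. {\em Stoch. Proc. Appl.} {\bf 83}, 319--330.
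\item Nyrhinen, H. (2001). Finite and infinite time ruin probabilities in a stochastic economic environment. {\em Stoch. Proc. Appl.} {\bf 92}, 265--285.
\item Nyrhinen, H. (2016). On real growth and run-off companies in insurance ruin theory. {\em Adv. Appl. Probab.} {\bf 48}, 903--925. Table numbers refer to the arXiv version of 2015.
\item Paulsen, J. (2008). Ruin models with investment income. {\em Probab. Surv.} {\bf 5}, 416--434.
\item Pergamenshchikov, S. and O.~Zeitouny (2006). Ruin probability in the presence of risky investments. {\em Stoch. Proc. Appl.} {\bf 116}, 267--278.
\item Petrov, V.~V. (1965). On the probabilities of large deviations for sums of independent random variables. {\em Theory Probab. Appl.} {\bf 10}, 287--298.
\item Promyslov, P. (2026a). Exact asymptotics of the ruin probability in the Sparre Andersen model for non-life insurance with investments in a L\'evy process. arXiv:2605.30499.
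\item Promyslov, P. (2026b). Ruin with premium flow in a non-homogeneous Sparre Andersen model with investments: two dominance regimes. arXiv:2612.00560.
\item Shklyaev, A.~V. (2019). Large deviations of branching process in a random environment. {\em Diskret. Mat.} {\bf 31}(4), 102--115.
\item Spielmann, J. and L.~Vostrikova (2020). On the ruin problem with investment when the risky asset is a semimartingale. {\em Theory Probab. Appl.} {\bf 65}, 249--269.
\end{list}
}

\end{document}
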